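\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\E{\mathsf{E}}

\title{Differences of sets with small quotient set: a proof by counting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short proof of Shkredov's inequality $|A-A|^6|A/A|^{13}\gtrsim|A|^{23}$ for finite sets $A\subset\R$, in a slightly stronger form. The proof counts equations of the lines spanned by $A\times A$. It uses only the order of the reals and H\"older's inequality, and needs neither the Szemer\'edi--Trotter theorem nor higher energies.
}

\section{Introduction}
\label{sec:introduction}

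For a finite set $A\subset\R$, its \textit{difference set}, \textit{product set} and \textit{quotient set} are
$$
A-A=\{a-b : a,b\in A\}\,,\qquad AA=\{ab : a,b\in A\}\,,
$$
$$
A/A=\{a/b : a,b\in A,\ b\neq0\}\,.
$$
The sum--product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how far a set can be structured both additively and multiplicatively. Their conjecture was recently disproved over the reals \cite{BSSZ}. We consider the part of the problem in which $M=|A/A|/|A|$ is small and a lower bound for $|A-A|$ is wanted.

The argument of Elekes \cite{Elekes} gives $|A-A|\gg M^{-1}|A|^{3/2}$. For bounded $M$, Li and Roche--Newton \cite{LRN} reached the exponent $8/5$. The main theorem of Shkredov's paper \cite{Sh} is the inequality
\begin{equation}\label{f:Sh}
|A-A|^6\,|A/A|^{13}\gtrsim|A|^{23}\,,
\end{equation}
that is, $|A-A|\gtrsim M^{-13/6}|A|^{5/3}$. Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS} shortened the proof and improved $M^{-13/6}$ to $M^{-5/3}$. Theirs is the simplest earlier proof that we know, and a variant appears in \cite{OSS}. The subspace theorem and the weak polynomial Freiman--Ruzsa theorem now give $|A-A|\gg M^{-O(1)}|A|^2$, see the account in \cite[Section 2]{HMS}. So the explicit power of $M$ is an essential part of (\ref{f:Sh}).

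The proofs in \cite{Sh}, \cite{MRSS} and \cite{OSS} share one plan. The third additive energy of $A$ is bounded by the Szemer\'edi--Trotter theorem \cite{SzT} and a dyadic summation. It follows that a certain linear equation has many solutions in $A-A$. A second application of the Szemer\'edi--Trotter theorem then bounds the number of these solutions from above.

\bigskip

We prove the following by a different route, without quoting any earlier result (see also Theorem \ref{t:energy} below).

\begin{theorem}\label{t:main}
Let $A\subset\R$ be a finite set, $|A|\ge2$, and let $\Pi$ be either $A/A$ or $AA$. Then
\begin{equation}\label{f:main}
|A-A|^3\,|\Pi|^6\gg\frac{|A|^{11}}{\log^2|A|}\,.
\end{equation}
In particular, (\ref{f:Sh}) holds, and $|A/A|\ll|A|$ implies $|A-A|\gtrsim|A|^{5/3}$.
\end{theorem}

For $\Pi=A/A$ this says $|A-A|\gtrsim M^{-2}|A|^{5/3}$. The power of $M$ is better than in (\ref{f:Sh}), though not as good as in \cite{MRSS}. In Section \ref{sec:further} we show that the same argument gives (\ref{f:Sh}) with no logarithmic loss.

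\bigskip

To see the idea, pretend that $A$ is a multiplicative group. The line through two points $(x_1,y_1)$, $(x_2,y_2)$ of $A\times A$ has the equation
$$
(y_2-y_1)\,x-(x_2-x_1)\,y=x_1y_2-x_2y_1\,,
$$
and all three coefficients belong to $A-A$. Multiplying by the elements of $A$, we get $|A|$ such equations for the same line. By Beck's theorem \cite{Beck} the grid $A\times A$ spans $\gg|A|^4$ lines, so $|A-A|^3\gg|A|^5$. For a general set we allow two of the coefficients to lie in $(A-A)/A$, and a symmetry of the problem guarantees that they have many representations in this form.

This way of reaching the exponent $5/3$ appears to be new, but its ingredients are familiar. The only geometric fact needed is the bound for collinear triples in a grid used by Elekes and Ruzsa \cite{ER}, which has a proof of a few lines. Collinear triples were applied to sets with few products in \cite{Sh}, for the separate result on $A+A+A$ that we do not discuss, and in \cite{MRSS}, for energy estimates. The device of dilating a difference to obtain many representations is taken from the same two papers.

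\section{Notation}
\label{sec:notation}

Logarithms are to base $2$. The constants implied by $\ll$ and $\gg$ are absolute, and $X\gtrsim Y$ means that $X\gg Y\log^{-c}|A|$ for an absolute constant $c$.

The \textit{multiplicative energy} of a finite nonempty set $A\subset\R\setminus\{0\}$ is
$$
\E^\times(A)=|\{(a,b,c)\in A^3 : bc/a\in A\}|\,.
$$
It counts the solutions in $A$ of $ad=bc$, or equivalently of $a/b=c/d$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{f:CS}
\E^\times(A)\ge|A|^4/|\Pi|\qquad\mbox{for }\ \Pi=A/A\ \mbox{ and for }\ \Pi=AA\,.
\end{equation}

We write $\mathcal L$ for the set of lines containing at least two points of $A\times A$, and $k(\ell)$ for the number of points of $A\times A$ on the line $\ell$.

\section{Preliminaries}
\label{sec:preliminaries}

The next lemma is the bound for collinear triples mentioned above. It is usually derived from the Szemer\'edi--Trotter theorem, see \cite{ER}, \cite{RN}. We prove it directly by counting neighbouring points, an idea due to Solymosi \cite{Sol} and Solymosi--Tardos \cite{SolT} (see \cite{FHZ} for a recent use).

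\begin{lemma}\label{l:grid}
Let $A\subset\R$ be a set of $n\ge1$ elements. Then
$$
\sum_{\ell\in\mathcal L}(k(\ell)-1)^3\le8n^4\log(4n)\,.
$$
\end{lemma}

\begin{proof}
Write $A=\{a_1<\dots<a_n\}$, and define the distance between $(a_i,a_j)$ and $(a_{i'},a_{j'})$ to be $|i-i'|+|j-j'|$. Take a line with $k\ge2$ points of the grid, and let $\rho_1,\dots,\rho_{k-1}$ be the distances between consecutive ones. Both indices are monotone along the line, so $\sum_i\rho_i<2n$. By H\"older's inequality,
\begin{equation}\label{f:gaps}
(k-1)^3\le\Big(\sum_i\rho_i\Big)^2\sum_i\rho_i^{-2}\le4n^2\sum_i\rho_i^{-2}\,.
\end{equation}
A point has at most $4r$ points at distance $r\ge1$ from it, so there are at most $2rn^2$ unordered pairs at this distance. Each pair lies on only one line. Summing (\ref{f:gaps}) over $\mathcal L$, we therefore get at most
$$
4n^2\sum_{1\le r<2n}\frac{2rn^2}{r^2}\le8n^4\log(4n)\,.\qedhere
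$$
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

We prove an inequality that needs no assumption on the quotient set.

\begin{theorem}\label{t:energy}
Let $A\subset\R\setminus\{0\}$ be a set of $n\ge1$ elements. Then
\begin{equation}\label{f:energy}
\E^\times(A)\le6\,n^{13/6}\,|A-A|^{1/2}\log^{1/3}(4n)\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $D=A-A$ and $\E=\E^\times(A)$. For $x,y,z\in A$ let $m(x,y,z)$ be the number of $t\in\R$ such that $tx,ty,tz\in A$. Consider the set
$$
\mathcal S=\{(a,b,c,b',c')\in A^5 : bc/a\in A,\ b'c'/a\in A\}\,.
$$
By the Cauchy--Schwarz inequality in the variable $a$, we have $|\mathcal S|\ge\E^2/n$. Call a quintuple of $\mathcal S$ \textit{good} if
$$
m(a,b,b')\le\min\{m(a,c,b'),\,m(a,b,c')\}\,.
$$
The swaps $b\leftrightarrow c$ and $b'\leftrightarrow c'$ split $\mathcal S$ into classes of size at most four. In each class, a quintuple with the least value of $m(a,b,b')$ is good. So there are at least $\E^2/(4n)$ good quintuples.

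To each quintuple attach the two points
$$
P=(c,\,c')\,,\qquad Q=(bc/a,\;b'c'/a)
$$
of $A\times A$. Substitution shows that both satisfy the equation
\begin{equation}\label{f:line}
\frac{b'-a}{c}\,x-\frac{b-a}{c'}\,y=b'-b\,.
\end{equation}
Let $g(P,Q)$ be the number of good quintuples that give the ordered pair $(P,Q)$. The pair determines $c$, $c'$, $b/a$ and $b'/a$. So if $(a,b,c,b',c')$ is any one of these quintuples, then all of them have the form $(sa,sb,c,sb',c')$. It follows that each of them satisfies
\begin{equation}\label{f:g}
g(P,Q)\le m(a,b,b')\le\min\{m(a,c,b'),\,m(a,b,c')\}\le n\,.
\end{equation}

For $\ell\in\mathcal L$ let $R(\ell)$ be the number of $(d_1,d_2,d_3,u,v)\in D^3\times A^2$ for which $(d_1/u)\,x-(d_2/v)\,y=d_3$ is an equation of $\ell$. Clearly $\sum_\ell R(\ell)\le n^2|D|^3$. We claim that if $P\neq Q$ and $\ell$ is the line through $P$ and $Q$, then
\begin{equation}\label{f:key}
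g(P,Q)^3\le R(\ell)\,.
\end{equation}
Write $g=g(P,Q)$. Since $P\ne Q$, we have $(b,b')\neq(a,a)$, so (\ref{f:line}) is an equation of $\ell$. Replacing $(a,b,b')$ by $(sa,sb,sb')$ multiplies its three coefficients by $s$. Thus the $g$ quintuples give $g$ different equations of $\ell$, each with right-hand side in $D$. In each of them, the identity
$$
\frac{b'-a}{c}=\frac{tb'-ta}{tc}
$$
gives $m(a,c,b')$ representations of the first coefficient as $d_1/u$ with $d_1\in D$ and $u\in A$. Likewise $(b-a)/c'$ has at least $m(a,b,c')$ representations as $d_2/v$. By (\ref{f:g}) both numbers are at least $g$, and (\ref{f:key}) follows.

It remains to sum over $P$ and $Q$. The pairs with $P=Q$ contribute at most $n^3$, by (\ref{f:g}). A line $\ell\in\mathcal L$ contains $k(\ell)(k(\ell)-1)\le2(k(\ell)-1)^2$ ordered pairs with $P\neq Q$. Hence (\ref{f:key}) and H\"older's inequality give
\begin{equation}\label{f:sum}
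\begin{split}
\frac{\E^2}{4n}\le\sum_{P,Q}g(P,Q)
&\le n^3+2\sum_{\ell\in\mathcal L}(k(\ell)-1)^2R(\ell)^{1/3}\\
&\le n^3+2\Big(\sum_{\ell\in\mathcal L}(k(\ell)-1)^3\Big)^{2/3}\big(n^2|D|^3\big)^{1/3}\,.
\end{split}
\end{equation}
By Lemma \ref{l:grid} the last expression is at most $9n^{10/3}|D|\log^{2/3}(4n)$, which proves (\ref{f:energy}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Deleting $0$ from $A$ at most halves $|A|$ and does not enlarge $A-A$ or $\Pi$, so we may assume that $0\notin A$. Combine (\ref{f:CS}) with (\ref{f:energy}) and take sixth powers to get
$$
n^{11}\le6^6\,|A-A|^3\,|\Pi|^6\log^2(4n)\,.
$$
This gives (\ref{f:main}). Squaring (\ref{f:main}) and multiplying by $|\Pi|\ge|A|$, we obtain (\ref{f:Sh}).
\end{proof}

\section{Further remarks}
\label{sec:further}

A small change of exponents removes the logarithms from (\ref{f:Sh}).

\begin{proposition}\label{p:nolog}
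Let $A$ and $\Pi$ be as in Theorem \ref{t:main}. Then
$$
|A-A|^6\,|\Pi|^{13}\gg|A|^{23}\,.
$$
\end{proposition}

\begin{proof}
We may again assume that $0\notin A$, and we keep the notation of the previous proofs. Put $\theta=17/9$. In place of (\ref{f:gaps}), H\"older's inequality gives $(k-1)^{1+\theta}\le(2n)^\theta\sum_i\rho_i^{-\theta}$. Summing over the lines as before, we get
$$
\sum_{\ell\in\mathcal L}(k(\ell)-1)^{26/9}\le(2n)^\theta\cdot2n^2\sum_{1\le r<2n}r^{1-\theta}\ll n^4\,.
$$
By (\ref{f:g}) and (\ref{f:key}), $g(P,Q)^{13/4}\le n^{1/4}R(\ell)$ for $P\neq Q$. Now repeat (\ref{f:sum}) with the H\"older exponents $13/9$ and $13/4$:
$$
\frac{\E^2}{4n}\le n^3+2\Big(\sum_{\ell\in\mathcal L}(k(\ell)-1)^{26/9}\Big)^{9/13}\big(n^{9/4}|D|^3\big)^{4/13}\ll n^{45/13}|D|^{12/13}\,.
$$
Thus $\E^{13}\ll n^{29}|D|^6$, and (\ref{f:CS}) finishes the proof.
\end{proof}

\begin{remark}
The proof of (\ref{f:sum}) does not use the order of $\R$, so that inequality holds in every field. For example, let $p$ be a prime and let $\Gamma\subseteq\F_p^*$ be a subgroup with $2\le|\Gamma|<\sqrt p$. Then $\E^\times(\Gamma)=|\Gamma|^3$, and $\Gamma\times\Gamma$ has $O(|\Gamma|^4\log|\Gamma|)$ collinear triples by \cite[Proposition 1]{Sh3}. So (\ref{f:sum}) gives $|\Gamma-\Gamma|\gg|\Gamma|^{5/3}\log^{-2/3}|\Gamma|$. Up to the power of the logarithm, this is the theorem of Vyugin and Shkredov \cite{VS}.
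\end{remark}

\end{document}
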